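# THE BERNOULLI PROPERTY FOR POISSONIAN ID PROCESSES

Claude

*Autonomous unpublished manuscript*

We refine Roy's factorization of a stationary IDp process by splitting its mixing part into three canonical components. The new factorization tells exactly when the process is K, and exactly when all its convolution powers are Bernoulli. These two properties differ: every non-Gaussian ID law is the marginal of an ID process which is K but not Bernoulli, and there are $\alpha$-stable examples for each $\alpha\in(0,2)$. The Bernoulli IDp processes turn out to be precisely those which are $\bar d$-limits of generalized moving averages. Along a convolution semigroup, the Bernoulli property holds on a closed half-line whose endpoint can be arbitrary. For a Poisson suspension, it does not depend on the intensity.

**1. Introduction.** Let $\mathbb P_Q$ be the law of a stationary infinitely divisible (ID) process without Gaussian part (an IDp process), with Lévy measure $Q$ on $\mathbb R^{\mathbb Z}$. Roy [14, Theorems 5.5 and 5.7] obtained the unique factorization
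$$\mathbb P_Q=\mathbb P_{Q_B}*\mathbb P_{Q_m}*\mathbb P_{Q_{wm}}*\mathbb P_{Q_{ne}},\tag{1.1}$$
where $Q_B$ is dissipative, $Q_m$ is conservative of zero type, $Q_{wm}$ is of positive type and of type $\mathbf{II}_\infty$, and $Q_{ne}$ is of type $\mathbf{II}_1$. The four processes are respectively Bernoulli, mixing of all orders, weakly mixing and, unless trivial, nonergodic. The proof uses Maruyama's representation [10] of $\mathbb P_Q$ as a factor of the Poisson suspension $\mathcal P_Q$.

The lower end of this hierarchy is well understood, even for general groups [3]. At the upper end, dissipativity is only a sufficient condition: Kalikow [8] and Grabinsky [5] showed that suspensions of random walks and of null recurrent Markov chains are Bernoulli. Roy later proved that a remotely infinite base has a K suspension [15], and that the Pinsker factor of a suspension is Poissonian [16] (see also [6]). These are the results closest to ours. To our knowledge, no characterization of Bernoulli IDp processes was available. Nor was it known whether K implies Bernoulli for ID processes or for Poisson suspensions, as it does for Gaussian processes.

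We prove the following.

- The part $Q_B+Q_m$ splits uniquely as $Q_{tB}+Q_K+Q_z$. The process is K if and only if $Q=Q_{tB}+Q_K$. All its convolution powers are Bernoulli if and only if $Q=Q_{tB}$, and this holds if and only if $\mathcal P_Q$ is Bernoulli (Theorem 4.6). The last equivalence rests on the fact that the Bernoulli property of a suspension does not depend on the intensity (Theorem 3.1).
- An IDp process is Bernoulli if and only if it is a $\bar d$-limit of IDp processes with dissipative Lévy measure. Explicit truncations of $Q$ suffice (Theorem 5.1).
- Every stationary ID law $\mathbb P$ has a critical exponent $t_c\in[0,\infty]$ such that $\mathbb P^{*t}$ is Bernoulli exactly when $t\ge t_c$ (Theorem 4.2). All values occur among K processes (Theorem 6.4 and Corollary 7.2). In particular, the Bernoulli property of $\mathbb P_Q$ is not determined by the measure class of $Q$.
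- There is a conservative ergodic system whose suspension is K and not Bernoulli (Theorem 6.4). An ID law on $\mathbb R$ is the marginal of a K, non-Bernoulli ID process if and only if it is not Gaussian (Theorem 7.1).

Section 2 gives the criterion for Bernoullicity used throughout. It is a form of Thouvenot's extremality (see [13]) and we claim no novelty for it. Section 3 deals with suspensions, Section 4 with the factorization and Section 5 with moving averages. The basic example is built in Section 6, and Section 7 adapts it to prescribed marginals and stable processes.

**2. Elements of Ornstein theory.** Processes are real valued and indexed by $\mathbb Z$. We write $X^L=(X_1,\dots,X_L)$. Laws are denoted by $\mathcal L$, entropy by $H$, entropy rate by $h$ and mutual information by $I$. Bernoulli systems may be trivial or have infinite entropy. Probability spaces are enlarged whenever a coupling requires it.

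2.1. *The $\bar d$-distance.* Put $d(x,y)=|x-y|\wedge1$ and $d_L(x,y)=L^{-1}\sum_{i\le L}d(x_i,y_i)$. For two laws on $\mathbb R^L$, let $\bar d_L$ be the minimum of $\mathbb E\,d_L$ over their couplings. It is a jointly convex distance. For stationary laws, $L\bar d_L$ is superadditive, and we set $\bar d=\sup_L\bar d_L=\lim_L\bar d_L$.

Let $\xi=(\xi_1,\dots,\xi_R)$ consist of blocks of length $\ell$, and let $\nu_1,\dots,\nu_R$ be laws on $\mathbb R^\ell$ depending on a random variable $W$. Coupling the blocks one after another gives
$$\mathbb E\,\bar d_{R\ell}\Big(\mathcal L(\xi\mid W),\bigotimes_r\nu_r\Big)\le\frac1R\sum_r\mathbb E\,\bar d_\ell\big(\mathcal L(\xi_r\mid W,\xi_{<r}),\nu_r\big).\tag{2.1}$$

2.2. *Known results.* We use four facts.

**(F1)** The Bernoulli and K properties each pass to factors, to countable direct products and to increasing limits of factors. Bernoulli implies K, and K implies mixing. A K factor of a system is independent of every zero entropy factor [4, 12].

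**(F2)** A finite-valued stationary process $\xi$ is Bernoulli if it is very weak Bernoulli, that is, if $\inf_L\mathbb E\,\bar d_L(\mathcal L(\xi^L\mid\xi_n,\,n\le0),\mathcal L(\xi^L))=0$ [12, 19].

**(F3)** If $\pi$ is a product law with $L$ coordinates, any law $\nu$ can be coupled with $\pi$ so that the expected proportion of differing coordinates is at most $\sqrt{D(\nu\|\pi)/2L}$, where $D$ is relative entropy (Marton [9]).

**(F4)** For every $\delta>0$, an ergodic system is isomorphic to the product of a Bernoulli system and a system of entropy less than $\delta$ (Austin [2]).

2.3. *Extremality.*

DEFINITION 2.1. A finite-valued factor process $Z$ of a stationary process $X$ is *splitting* if $X$ is a stationary function of $Z$ and of an i.i.d. process independent of $Z$.

By (F4) and Krieger's generator theorem, an ergodic process has splitting factors of arbitrarily small entropy. If $X$ is Bernoulli, the constant factor is splitting.

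PROPOSITION 2.2. (i) *Let $Z$ be a splitting factor of $X$ and let $\varepsilon>0$. There is $C$ such that, for all large $L$ and every $V$ coupled with $(X^L,Z^L)$,*
$$\mathbb E\,\bar d_L\big(\mathcal L(X^L\mid Z^L,V),\mathcal L(X^L\mid Z^L)\big)\le\varepsilon+\frac CL\,I(V;X^L\mid Z^L).\tag{2.2}$$

(ii) *Suppose that for every $\varepsilon>0$ there is $C$ such that (2.2), with $Z$ constant, holds for infinitely many $L$ and all $V$. Then $X$ is Bernoulli.*

PROOF. (i) Let $B$ be the i.i.d. process. Approximate $X_0$, within $\varepsilon$ in expected $d$-distance, by a function of $(Z_i,B_i)_{|i|\le w}$. Take $B^L$ conditionally independent of $V$ given $(X^L,Z^L)$. Then $I(V;B^L\mid Z^L)\le I:=I(V;X^L\mid Z^L)$.

By (F3) and Jensen's inequality, there is a copy $B^*$ of $B^L$, independent of $(V,Z^L)$, which differs from $B^L$ in an expected proportion at most $\sqrt{I/2L}$ of the coordinates. Draw $X^*$ from the conditional law of $X^L$ given $(Z^L,B^L)$, evaluated at $(Z^L,B^*)$. Then $\mathcal L(X^*\mid Z^L,V)=\mathcal L(X^L\mid Z^L)$ and
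$$\mathbb E\,d_L(X^L,X^*)\le2\varepsilon+2w/L+(2w+1)\sqrt{I/2L}.$$
This is at most $4\varepsilon+CI/L$ for a suitable $C$ and large $L$.

(ii) Let $q$ be a step function with finitely many jumps, none at an atom of $\mathcal L(X_0)$. Put $\xi_n=q(X_n)$ and $V=(\xi_n)_{n\le0}$, so that $I(V;\xi^L)=H(\xi^L)-Lh(\xi)=o(L)$. Resample $X^L$ given $\xi^L$, independently of $V$. For some large $L$, the hypothesis provides a copy $X^*$ of $X^L$, independent of $V$, with $\mathbb E\,d_L(X^L,X^*)\le2\varepsilon$.

The expected proportion of $n$ with $q(X_n^*)\ne\xi_n$ is at most $2\sqrt\varepsilon$ plus the probability that $X_0$ lies within $\sqrt\varepsilon$ of a jump of $q$. Hence $\xi$ is Bernoulli by (F2). Refining $q$ and using (F1) ends the proof. □

COROLLARY 2.3. *Let $B$ be Bernoulli and $\varepsilon>0$. There is $C$ such that, for all large $L$, every random vector $\xi\in\mathbb R^L$ and every $V$,*
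$$\mathbb E\,\bar d_L\big(\mathcal L(\xi\mid V),\mathcal L(B^L)\big)\le\bar d_L\big(\mathcal L(\xi),\mathcal L(B^L)\big)+\varepsilon+\frac CL\,I(V;\xi).\tag{2.3}$$
*Moreover, a $\bar d$-limit of Bernoulli processes is Bernoulli.*

PROOF. Couple $B^L$ optimally with $\xi$, conditionally independently of $V$ given $\xi$, and apply (2.2). The second assertion follows from (2.3) and Proposition 2.2(ii). □

**3. Poisson suspensions.** Let $T$ be an invertible measure preserving transformation of a $\sigma$-finite Lebesgue space $(\Omega,\mu)$, and let $\mathcal P_\mu$ be its Poisson suspension. We recall from [14, Section 4] that $\mathcal P_\mu$ splits as a direct product along invariant sets. It is ergodic if and only if no invariant probability is absolutely continuous with respect to $\mu$. It is mixing if and only if $\mu$ is of zero type, and it is Bernoulli if $\mu$ is dissipative.

THEOREM 3.1. *If $\mathcal P_\mu$ is Bernoulli, then $\mathcal P_{t\mu}$ is Bernoulli for every $t>0$.*

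The idea is to match two configurations of intensity $t$ on a part of intensity $t^2$, and to start again with the remainders. Improving a matching in this way is in the spirit of Rudolph [17]. The observation that colouring recurrent particles costs no entropy underlies the linearity of Poisson entropy in [6].

PROOF. By superposition we may assume $t<1$, and by the Hopf decomposition that $\mu$ is conservative. Fix a simple function $f$ such that $A=\{f\ne0\}$ has finite measure. Let $X^{(s)}_n=\sum_{x\in\omega}f(T^nx)$, where $\omega$ is a Poisson configuration of intensity $s\mu$. This process is ergodic and $H(X^{(s)}_0)<\infty$.

It is enough to prove that $X^{(t)}$ is Bernoulli. Indeed, if the nonzero values of $f$ are rationally independent, $X_0^{(t)}$ determines the number of particles in each corresponding level set. Suitable factors of this kind increase to $\mathcal P_{t\mu}$.

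For splitting factors $U,U'$ of $X=X^{(s)}$, put
$$\Delta_L(U,U')=\mathbb E\,\bar d_L\big(\mathcal L(X^L\mid U^L=u),\mathcal L(X^L\mid U'^L=u')\big),$$
where $u$ and $u'$ are *independent*, with the laws of $U^L$ and $U'^L$. Define
$$\Delta(s)=\inf_{U,U'}\liminf_{L\to\infty}\Delta_L(U,U').$$
Clearly $\Delta(s)\le2s\mu(A)$.

If $\Delta(t)=0$, then $X=X^{(t)}$ is Bernoulli. To see this, given $V$, take $U^L$ conditionally independent of $V$ given $X^L$. Convexity and (2.2) give
$$\mathbb E\,\bar d_L(\mathcal L(X^L\mid V),\mathcal L(X^L))\le\Delta_L(U,U')+\varepsilon+CI(V;X^L)/L,$$
and Proposition 2.2(ii) applies. Since the iterates of $t\mapsto t-t^2$ tend to $0$, it remains to prove
$$\Delta(t)\le\Delta(s),\qquad s=t-t^2.\tag{3.1}$$

*Step 1: choice of parameters.* Fix $\varepsilon>0$. Choose splitting factors $U,U'$ of $X^{(s)}$ with $\liminf\Delta_L(U,U')<\Delta(s)+\varepsilon$. Let $C_1$ be a constant in (2.2) valid for both, and set $\delta=\varepsilon/C_1$.

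Let $\omega$ have intensity $\mu$. Give each particle two independent marks in $\{0,1\}$, each equal to $1$ with probability $t$. Summing $f\circ T^n$ over the particles marked $(1,1)$, $(1,0)$ and $(0,1)$ gives a triple $\Theta$ of independent processes, distributed as $X^{(t^2)}$, $X^{(s)}$ and $X^{(s)}$. By conservativity,
$$H(\Theta^L\mid\omega)\le\log4\cdot\mu\Big(\bigcup_{n=1}^LT^{-n}A\Big)=o(L).$$
Approximating $\omega$ by a finite partition, we find a finite-valued factor $G$ of $\omega$ with $H(\Theta^L\mid G^L)<\delta L$ for some $L$. By subadditivity, this holds for all large $L$. We can therefore fix $\ell$ such that (2.2) holds at length $\ell$ for $U$ and $U'$, and
$$\Delta_\ell(U,U')<\Delta(s)+\varepsilon,\qquad H(\Theta^\ell\mid G^\ell)\le\delta\ell,\qquad H(G^\ell)\le\ell(h(G)+\delta).\tag{3.2}$$

Let $\Phi_n$ be the multiset of nonzero words $(f(T^nx),\dots,f(T^{n+\ell-1}x))$, $x\in\omega$, coded by an integer. The process $\Phi$ is Bernoulli by hypothesis. Let $C_2$ be its constant in (2.2) for the accuracy $\varepsilon/\ell$.

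Choose a splitting factor $Z$ of $X^{(t)}$ with $h(Z)<\min(\delta,\varepsilon/(\ell C_2))$, and let $C_3$ be its constant for the accuracy $\varepsilon$. Choose a second splitting factor $Z'$ with $h(Z')<\min(\delta,\varepsilon/C_3)$. Finally, let $L=R\ell$ be large, and cut $[1,L]$ into blocks $J_1,\dots,J_R$ of length $\ell$.

*Step 2: a partial matching.* Realize $(X,Z)$, with $X\sim X^{(t)}$, from the particles of $\omega$ whose first mark is $1$. By (2.2), there is a Poisson configuration $\omega^*$ of intensity $\mu$, independent of $Z^L$, whose process $\Phi^*$ satisfies $\mathbb E\,d_L(\Phi^L,\Phi^{*L})\le2\varepsilon/\ell$. Call $J_r$ *good* if $\Phi=\Phi^*$ at its first site. The expected proportion of bad blocks is at most $2\varepsilon$.

Mark the particles of $\omega^*$ with fresh independent coins of parameter $t$, and realize $(X',Z')$ from those marked $1$. Then $(X',Z')$ is independent of $Z^L$.

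For each $r$, we now give a second mark to the particles of $\omega$ that visit $A$ during $J_r$. If $J_r$ is good, we transfer the marks from $\omega^*$ through a word-preserving bijection chosen as a function of $(\omega,\omega^*)$. Otherwise we use fresh coins. Let $\Gamma_r=(\zeta_r,\eta_r,\eta'_r)$ be the three sums on $J_r$ corresponding to the marks $(1,1)$, $(1,0)$ and $(0,1)$.

For fixed $r$, the second marks are i.i.d. given $\omega$, its first marks and $\omega^*$. So $(\Gamma_r,G_{J_r})$ has exactly the law of $(\Theta^\ell,G^\ell)$. Also,
$$X_{J_r}=\zeta_r+\eta_r\ \text{ always},\qquad X'_{J_r}=\zeta_r+\eta'_r\ \text{ if $J_r$ is good}.\tag{3.3}$$

*Step 3: the blocks are nearly independent.* Write $\Gamma=(\Gamma_r)_{r\le R}$, and likewise $\zeta,\eta,\eta'$. By (3.2),
$$H(\Gamma)\ge H(G^L)-\sum_rH(G_{J_r}\mid\Gamma_r)\ge Lh(G)-R\big[H(G^\ell)+H(\Theta^\ell\mid G^\ell)-H(\Theta^\ell)\big]\ge\sum_rH(\Gamma_r)-2\delta L.$$
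With $V=(Z^L,Z'^L)$ we have $H(V)\le2\delta L$, and so
$$\sum_rH(\Gamma_r)-H(\Gamma\mid V)\le4\delta L.\tag{3.4}$$

Using independent randomness, attach to each $\eta_r$ a word $u_r$ such that $(\eta_r,u_r)\sim((X^{(s)})^\ell,U^\ell)$. Attach $u'_r$ to $\eta'_r$ in the same way, using $U'$. Replacing $\Gamma_r$ by $\tilde\Gamma_r=(\Gamma_r,u_r,u'_r)$ leaves the left side of (3.4) unchanged.

Put $W=(V,\zeta,(u_r,u'_r)_{r\le R})$. For fixed $r$, the variables $\zeta_r$, $(\eta_r,u_r)$ and $(\eta'_r,u'_r)$ are independent. Hence
$$H(\tilde\Gamma_r)=H(\zeta_r,u_r,u'_r)+H(\eta_r\mid u_r)+H(\eta'_r\mid u'_r),$$
whereas
$$H(\tilde\Gamma\mid V)\le\sum_rH(\zeta_r,u_r,u'_r)+H(\eta\mid W)+\sum_rH(\eta'_r\mid u'_r).$$
It follows that
$$\sum_rI(\eta_r;W,\eta_{<r}\mid u_r)=\sum_rH(\eta_r\mid u_r)-H(\eta\mid W)\le4\delta L.$$

*Step 4: matching the remainders.* By (2.1) and (2.2), the expected distance from $\mathcal L(\eta\mid W)$ to $\bigotimes_r\mathcal L(\eta_r\mid u_r)$ is at most $5\varepsilon$. The same holds for $\eta'$. As $u_r$ and $u'_r$ are independent, (3.2) gives
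$$\mathbb E\,\bar d_L(\mathcal L(\eta\mid W),\mathcal L(\eta'\mid W))\le\Delta(s)+11\varepsilon.$$
Add $\zeta$, which is a function of $W$. By (3.3) and convexity,
$$\mathbb E\,\bar d_L(\mathcal L(X^L\mid V),\mathcal L(X'^L\mid V))\le\Delta(s)+13\varepsilon.$$
Now $\mathcal L(X'^L\mid V)=\mathcal L(X'^L\mid Z'^L)$. By (2.2) and the choice of $Z'$, the law $\mathcal L(X^L\mid V)$ is on average within $2\varepsilon$ of $\mathcal L(X^L\mid Z^L)$. Since $Z^L$ and $Z'^L$ are independent, we obtain $\Delta_L(Z,Z')\le\Delta(s)+15\varepsilon$ for all large multiples $L$ of $\ell$. This proves (3.1). □

**4. Infinitely divisible stationary processes.** A *Lévy measure* is a shift-invariant measure $Q$ on $\mathbb R^{\mathbb Z}$ with $Q\{0\}=0$ and $\int(x_0^2\wedge1)\,dQ<\infty$. As in [14], $\mathbb P_Q$ has generating triplet $\langle0,0,Q\rangle$, with coordinatewise truncation, so that $\mathbb P_Q^{*t}=\mathbb P_{tQ}$. Additive constants do not affect ergodic properties. A *component* of $Q$ is a Lévy measure $Q'\le Q$.

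4.1. *The critical exponent.*

LEMMA 4.1. *Let $X,Y,Z$ be independent stationary processes. If $X+Z$ and $Y+Z$ are Bernoulli, so is $S=X+Y+Z$.*

PROOF. We work on $[1,L]$ and drop the superscript $L$. Let $\varepsilon,C$ be as in (2.2) for both Bernoulli processes. Given $V$, take $(X,Y,Z)$ conditionally independent of $V$ given $S$, so that $I:=I(V;S)=I(V;X,Y,Z)$.

We have $I(V,Y;X+Z)\le I$. So, at an expected cost $\varepsilon+CI/L$, we can replace $X+Z$ by a copy independent of $(V,Y)$. Split this copy as $X'+Z'$, where $(X',Z')\sim(X,Z)$ is independent of $(V,Y)$.

Next, $I(V,X';Y+Z')\le I(V;Y)\le I$. At the same cost, replace $Y+Z'$ by a copy $R$ independent of $(V,X')$. Then $X'+R$ is a copy of $S$, independent of $V$, at expected distance at most $2\varepsilon+2CI/L$ from $S$. Proposition 2.2(ii) applies. □

THEOREM 4.2. *For every stationary ID law $\mathbb P$ there is $t_c(\mathbb P)\in[0,\infty]$ such that, for $t>0$, $\mathbb P^{*t}$ is Bernoulli if and only if $t\ge t_c(\mathbb P)$.*

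PROOF. Suppose that $\mathbb P^{*t}$ is Bernoulli and $t<s\le2t$. Lemma 4.1, with $X,Y\sim\mathbb P^{*(s-t)}$ and $Z\sim\mathbb P^{*(2t-s)}$, shows that $\mathbb P^{*s}$ is Bernoulli. By iteration, this holds for every $s\ge t$.

Moreover, $\bar d(\mathbb P^{*t},\mathbb P^{*(t+u)})\le\int(|x_0|\wedge1)\,d\mathbb P^{*u}$, which tends to $0$ with $u$. By Corollary 2.3, the set of Bernoulli exponents is closed in $(0,\infty)$. □

4.2. *From the process to the suspension.*

LEMMA 4.3. *Let $X,Y$ be independent and stationary, with $Y$ ID. If $X+Y$ is K, then $X$ is K.*

PROOF. Let $g$ be bounded, centered and measurable with respect to the Pinsker factor of $X$. By (F1), $g$ is independent of $X+Y$. Thus, for every finitely supported sequence $a$,
$$0=\mathbb E[ge^{i\langle a,X+Y\rangle}]=\mathbb E[ge^{i\langle a,X\rangle}]\,\mathbb E[e^{i\langle a,Y\rangle}].$$
An ID characteristic function does not vanish, so $g=0$. □

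LEMMA 4.4. *Suppose that $\mathbb P_{tQ}$ is Bernoulli (resp. K) for all $t>0$. Then so is the suspension over $Q\otimes\mathrm{Leb}_{[0,1]}$, the transformation being the identity on $[0,1]$. So is $\mathcal P_{Q'}$, for every component $Q'$ of $Q$.*

PROOF. For an interval $J\subset[0,1]$, let $X^J$ be Maruyama's stochastic integral process built from the points $(x,u)$ with $u\in J$. The dyadic intervals of length $2^{-k}$ give independent processes of law $\mathbb P_{2^{-k}Q}$. These generate a Bernoulli (resp. K) factor, which increases with $k$.

The limit factor determines each Lévy process $u\mapsto X_n^{[0,u]}$. It therefore determines its jumps, which are the pairs $(u,x_n)$ with $x_n\ne0$. The marks $u$ are almost surely distinct and $Q\{0\}=0$, so the limit factor is the whole suspension, and (F1) applies.

Finally, $\varphi=dQ'/dQ$ is shift-invariant. Keeping the points with $u\le\varphi(x)$ defines a factor map onto $\mathcal P_{Q'}$. □

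PROPOSITION 4.5. (i) *$\mathbb P_Q$ is K if and only if every $\mathbb P_{tQ}$ is K, and if and only if $\mathcal P_Q$ is K.*

(ii) *$t_c(\mathbb P_Q)=0$ if and only if $\mathcal P_Q$ is Bernoulli.*

PROOF. If $\mathbb P_Q$ is K, so is $\mathbb P_{tQ}$ for $t\le1$ by Lemma 4.3, and then for all $t$ by (F1). Lemma 4.4 and Maruyama's representation give the rest of (i). Assertion (ii) follows from Lemma 4.4 and Theorem 3.1. □

4.3. *The refined factorization.* Let $\mathcal K$ be the class of Lévy measures satisfying the conditions in (i). Let $\mathcal B$ be the class satisfying those in (ii), which we call *totally Bernoulli*. Then
$$\text{dissipative}\ \Rightarrow\ \mathcal B\ \Rightarrow\ \mathcal K\ \Rightarrow\ \text{zero type}.$$
For suspensions, the existence of a maximal K part is due to Roy [16].

THEOREM 4.6 (Factorization). *In (1.1), the measure $Q_B+Q_m$ can be written in a unique way as a sum of Lévy measures $Q_{tB}+Q_K+Q_z$ such that:*

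- *$Q_{tB}\in\mathcal B$;*
- *$Q_K\in\mathcal K$, and no nonzero component of $Q_K$ is in $\mathcal B$;*
- *no nonzero component of $Q_z$ is in $\mathcal K$.*

*These measures are restrictions of $Q$ to disjoint invariant sets, $Q_B\le Q_{tB}$, and*
$$\mathbb P_Q=\mathbb P_{Q_{tB}}*\mathbb P_{Q_K}*\mathbb P_{Q_z}*\mathbb P_{Q_{wm}}*\mathbb P_{Q_{ne}}.$$
*The law $\mathbb P_Q$ is K if and only if $Q=Q_{tB}+Q_K$. All its convolution powers are Bernoulli if and only if $Q=Q_{tB}$.*

PROOF. Let $\mathcal C$ be $\mathcal K$ or $\mathcal B$. By Lemma 4.4, $\mathcal C$ is closed under taking components. It also contains any Lévy measure which is a countable sum $\sum Q_i$ of its elements, because $\mathbb P_{t\sum Q_i}$ is a factor of $\bigotimes\mathbb P_{tQ_i}$.

Let $R$ be a Lévy measure. The invariant sets $E$ with $R_{|E}\in\mathcal C$ are closed under countable unions, so there is a largest one modulo $R$. Call it $E$.

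Suppose that $R'\le R_{|E^c}$ is a nonzero element of $\mathcal C$. For some $k$, the invariant set $F=\{dR'/dR\ge1/k\}\subset E^c$ has positive measure. Since $R_{|F}\le kR'$, we get $R_{|F}\in\mathcal C$, which contradicts maximality. So $R_{|E^c}$ has no nonzero component in $\mathcal C$.

Conversely, let $R=R_1+R_2$, where $R_1\in\mathcal C$ and $R_2$ has no nonzero component in $\mathcal C$. The measures $R_{1|E^c}$ and $R_{2|E}$ belong to $\mathcal C$, so both vanish, and $R_1=R_{|E}$.

Apply this to $Q_B+Q_m$ and $\mathcal K$, then to the resulting $\mathcal K$ part and $\mathcal B$. The remaining assertions follow from uniqueness, the implications above and Proposition 4.5. □

REMARK. By [5], the path measure of a null recurrent Markov chain, with states coded by sufficiently small nonzero reals, satisfies $Q=Q_{tB}$ and $Q_B=0$. A nonzero measure with $Q=Q_K$ is built in Section 6.

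**5. Limits of generalized moving averages.** The IDp processes with dissipative Lévy measure are the generalized moving averages with ID generator [14, Theorem 6.2]. Given $Q$ and $\ell\ge1$, let $\pi_p(x)=x\,1_{[p,p+\ell)}$ and define, on the nonzero sequences,
$$Q_\ell=\frac1\ell\sum_{p\in\mathbb Z}Q\circ\pi_p^{-1}.$$
This Lévy measure is carried by finitely supported sequences, so it is dissipative.

THEOREM 5.1. *The following are equivalent:*

(i) *$\mathbb P_Q$ is Bernoulli;*

(ii) *$\inf_\ell\bar d(\mathbb P_{Q_\ell},\mathbb P_Q)=0$;*

(iii) *$\mathbb P_Q$ is a $\bar d$-limit of IDp laws with dissipative Lévy measure.*

PROOF. By Corollary 2.3, only (i)⇒(ii) needs proof. Let $X\sim\mathbb P_Q$, fix $\varepsilon>0$, and take $C$ from (2.3) with $B=X$. Choose $k\ge2$ so that $Y\sim\mathbb P_{Q/k}$ satisfies $\mathbb E\,d(Y_0,0)\le\varepsilon$. Choose a finite-valued $q$ with $\mathbb E\,d(Y_0,q(Y_0))\le\varepsilon/k$. The mutual information $\kappa_L$ between $(q(Y_n))_{1\le n\le L}$ and $(q(Y_n))_{n\le0}$ is $o(L)$. Fix a large $L$ with $Ck\kappa_L\le\varepsilon L$, and put $\ell=kL$ and $J_r=[rL,(r+1)L)$.

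We write each of the two laws as that of a sum $S=\sum_{i=0}^{k-1}Z^{(i)}$ of independent processes.

- For $\mathbb P_Q$, the $Z^{(i)}$ are copies of $Y$.
- The law $\mathbb P_{Q_\ell}$ is that of a sum of independent processes $W^{(p)}$, $0\le p<\ell$. Here $W^{(p)}$ consists of independent pieces on the intervals $[p+j\ell,p+(j+1)\ell)$, each distributed as under $\mathbb P_{Q/\ell}$. We take $Z^{(i)}=\sum_{p\in J_i}W^{(p)}$.

Deleting the blocks $J_r$ with $r\equiv i\pmod k$ leaves runs of $k-1$ blocks. In the second case, the restrictions of $Z^{(i)}$ to these runs are independent, and each is distributed as the restriction of $Y$. In both cases, every $Z^{(i)}_n$ has the law of $Y_0$.

Put $\xi_r=\sum_{i\not\equiv r}q(Z^{(i)}_{J_r})$, with $q$ applied coordinatewise. In both cases $\mathbb E\,d_L(S_{J_r},\xi_r)\le2\varepsilon$. The law of $\xi_r$ is the same in both cases, so it lies within $2\varepsilon$ of $\mathcal L(X^L)$. Independence of the $Z^{(i)}$ gives $I(\xi_r;\xi_0,\dots,\xi_{r-1})\le k\kappa_L$.

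By (2.3) and (2.1), the law of $(\xi_0,\dots,\xi_{R-1})$ is within $4\varepsilon$ of $\mathcal L(X^L)^{\otimes R}$. Hence, on $[0,RL)$, both $\mathbb P_Q$ and $\mathbb P_{Q_\ell}$ are within $6\varepsilon$ of this product law. Letting $R\to\infty$ gives $\bar d(\mathbb P_{Q_\ell},\mathbb P_Q)\le12\varepsilon$. □

**6. A K process which is not Bernoulli.** We build a hierarchy of clusters. There are few enough cluster shapes for a cluster to be recognized from a small part of it, which prevents the Bernoulli property. There are enough shapes for a cluster to be undetectable in Poisson noise, which will give the K property.

6.1. *Construction.* For $n\ge0$, put
$$k_n=2^{n+5},\qquad r_n=64^{k_n},\qquad m_n=k_nr_n,\qquad M_n=4^{m_n},\qquad h_n=m_0\cdots m_{n-1},$$
with $h_0=1$. Choose pairwise disjoint sets $A_{n,s}$, $1\le s\le M_n$, each made of $m_n$ powers of $10$, so that all elements of level $n+1$ exceed all those of level $n$. No estimate below depends on this choice.

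Let $a_n$ be the largest element of level $n$. Then $a_0+\dots+a_n\le2a_n$, and the elements of higher levels are multiples of $10a_n$. Also,
$$\text{the differences }b-b'\text{ of distinct powers of }10\text{ are pairwise distinct}.\tag{6.1}$$

A particle of level $n+1$ at $z\in\mathbb Z$ chooses a *type* $s\le M_n$, uniformly and independently. It produces one child of level $n$ at each site of $z+A_{n,s}$. Let $C_n$ be the random set of positions of the level $0$ descendants of a level $n$ particle at $0$. It has $h_n$ elements.

Fix $t>0$ and put $\rho_n=t/h_n$. Start with i.i.d. Poisson$(\rho_p)$ numbers of level $p$ particles at the sites of $\mathbb Z$. Let $\Pi_n(z)$ count the level $n$ particles at $z$, and let $N_n(z,s)$ count the level $n+1$ particles of type $s$ at $z$. Then
$$\Pi_{n+1}(z)=\sum_sN_n(z,s),\qquad\Pi_n(y)=\sum_s\sum_{b\in A_{n,s}}N_n(y-b,s).\tag{6.2}$$
Denote the resulting process $\Pi_0$ by $Y_{p,t}$. It is a factor of an i.i.d. process.

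Two level $n+1$ descendants of one particle are at distance at least $10a_n$. So, for every $p>n$, the counts $\Pi_{n+1}(z)$, $-3a_n\le z\le a_n$, are i.i.d. Poisson$(\rho_{n+1})$. Consequently the joint law of the $N_j(z,s)$ with $j\le n$ and $|z|\le a_n$ does not depend on $p>n$.

Letting $p\to\infty$ defines a stationary array satisfying (6.2) for all $n$. In it, the $N_n(z,s)$ with $|z|\le a_n$ and $s\le M_n$ are i.i.d. Poisson$(\rho_{n+1}/M_n)$. Let $Y_t$ be its process $\Pi_0$.

On any finite window, $Y_t$ has the compound Poisson law of $Y_{p,t}$ for large $p$. Thus, up to its drift, $Y_t$ is IDp with Lévy measure $tQ^\circ$, where $Q^\circ$ is carried by $\{0,1\}^{\mathbb Z}$ and $Q^\circ\{x_0=1\}=1$.

LEMMA 6.1. *$Q^\circ$ is conservative and ergodic.*

PROOF. The restriction $\nu$ of $Q^\circ$ to $\{x_0=1\}$ is the law of the indicator of an increasing union $D=\bigcup D_n$. Here $D_n$ is a copy of $C_n$ seen from a uniform point. One obtains $D_{n+1}$ from $D_n$ by choosing independently a type, the rank of $D_n$ among the $m_n$ subclusters, and the other subclusters. Since $D$ is infinite, almost every orbit visits the finite measure set $\{x_0=1\}$ infinitely often. So $Q^\circ$ is conservative.

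Let $E$ be invariant. For large $n$, the event $\{1_D\in E\}$ is arbitrarily well approximated by an event depending on $D_n$. Move the origin to a uniform point of $D_{n+1}$. This preserves the law of the construction and the event $\{1_D\in E\}$. With probability $1-1/m_n$, it replaces $D_n$ by an independent copy. Hence $\nu(E)=\nu(E)^2$, and ergodicity follows. □

6.2. *Adding noise.* We use Lindeberg's replacement method, together with the second moment bound familiar from the detection of planted sets (see [1]). A $\bar d$-comparison between clustered and unclustered Poisson particles was used, for another purpose, by Janvresse and de la Rue [7].

PROPOSITION 6.2. *Let $\xi$ be an i.i.d. Poisson$(1)$ process independent of $Y_t$. For every $t>0$, $\xi+Y_t$ is Bernoulli and $Y_t$ is K.*

PROOF. Let $D$ be a bounded random subset of $\mathbb Z$, independent of $\xi$. The law of $\xi+1_D$ has density $x\mapsto\mathbb E\prod_{i\in D}x_i$ with respect to that of $\xi$. The second moment of this density is $\mathbb E\,2^{|D\cap D'|}$, where $D'$ is an independent copy of $D$. Therefore, for bounded $G$,
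$$|\mathbb E\,G(\xi+1_D)-\mathbb E\,G(\xi)|\le\|G\|_\infty\big(\mathbb E\,2^{|D\cap D'|}-1\big)^{1/2}.\tag{6.3}$$

Enumerate $A_{n,s}=\{b_{s,1},\dots,b_{s,m_n}\}$. Write $C_{n+1}=\bigcup_j(b_{\sigma,j}+C_n^j)$, where $\sigma$ is the type and the $C_n^j$ are independent copies of $C_n$. Clusters of different types are disjoint. Hence $K_n=\mathbb E\,2^{|C_n\cap C'_n|}$ satisfies
$$K_0=2,\qquad K_{n+1}=1+(K_n^{m_n}-1)/M_n,$$
and so $K_n\le2$ for all $n$.

Let $E_j=\bigcup_{i<j}(b_{\sigma,i}-b_{\sigma,j}+C_n^i)$. By (6.1) and the separation of levels, two copies of $E_j$ with different types are disjoint. For equal types, only subclusters of the same rank can meet. Thus
$$\mathbb E\,2^{|E_j\cap E'_j|}-1\le K_n^{m_n}/M_n\le2^{-m_n}.\tag{6.4}$$

Let $F$ be a function of the coordinates in $[1,L]$ which changes by at most $1$ when one coordinate changes. Put $G_y(x)=\mathbb E[F(x+1_{y+C_n})-F(x)]$. Then $\sum_y\|G_y\|_\infty\le h_nL$.

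For $0\le u\le t$, let $S_u=\xi+Y_{n+1,u}+Y_{n,t-u}$, with independent terms. Differentiating the compound Poisson laws gives
$$\frac d{du}\mathbb E\,F(S_u)=\frac1{h_{n+1}}\sum_z\mathbb E[F(S_u+1_{z+C_{n+1}})-F(S_u)]-\frac1{h_n}\sum_y\mathbb E\,G_y(S_u).$$
In the first sum, add the $m_n$ subclusters one at a time, and substitute $y=z+b_{\sigma,j}$ in the $j$th term. Since $C_n^j$ is independent of $E_j$, the derivative equals
$$\frac1{h_{n+1}}\sum_{j=1}^{m_n}\sum_y\mathbb E\big[G_y(S_u+1_{y+E_j})-G_y(S_u)\big].$$
By (6.3), applied conditionally on $S_u-\xi$, and by (6.4), its absolute value is at most $L2^{-m_n/2}$. Kantorovich duality now gives
$$\bar d_L(\xi+Y_{n+1,t},\,\xi+Y_{n,t})\le t2^{-m_n/2}$$
for all $L$. Hence $\bar d(\xi+Y_t,\xi+Y_{p,t})\le t\sum_{n\ge p}2^{-m_n/2}$, which tends to $0$. Each $\xi+Y_{p,t}$ is Bernoulli, so $\xi+Y_t$ is Bernoulli. By Lemma 4.3, $Y_t$ is K. □

6.3. *Distance to Bernoulli processes.* The next proof is an induction over levels with summable losses, a scheme which goes back to Ornstein's example [11].

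PROPOSITION 6.3. *If $0<t\le t_0:=8^{-32}$, then $\bar d(Y_t,B)\ge t/3$ for every Bernoulli process $B$.*

PROOF. Note that $\rho_n\le8^{-k_n}$ for all $n$. Call a site $z$ *$n$-bad* if $\Pi_{n+1}(z)=0$ and, for some $s$, at least $r_n$ sites $y\in z+A_{n,s}$ have $\Pi_n(y)\ge1$.

On $\{\Pi_{n+1}(z)=0\}$, the number of level $n$ particles in $z+A_{n,s}$ is
$$\sum_{b\in A_{n,s}}\sum_{s'}\sum_{b'\in A_{n,s'}\setminus\{b\}}N_n(z+b-b',s').$$
By (6.1), this sum involves distinct variables, so it is Poisson with mean at most $m_n\rho_n$. A Poisson$(\lambda)$ variable is at least $r$ with probability at most $(e\lambda/r)^r$. Therefore
$$\Pr(z\text{ is $n$-bad})\le(ek_n4^{k_n}\rho_n)^{r_n}\le8^{k_n}\rho_n2^{-r_n}\le\rho_{n+1}/k_n.\tag{6.5}$$
Here we used $ek_n4^{k_n}\le8^{k_n}/2$ and $k_n^28^{k_n}r_n\le r_n^2\le2^{r_n}$.

Consider any coupling of two copies of the array, the second one being primed. Define their overlap at level $n$ by
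$$o_n=\frac1{L\rho_n}\sum_{y=1}^L\mathbb E\big[\Pi'_n(y)1_{\{\Pi_n(y)\ge1\}}\big].$$
A primed particle of level $n+1$ at $z$ has at most
$$m_n1_{\{\Pi_{n+1}(z)\ge1\}}+m_n1_{\{z\text{ is $n$-bad}\}}+r_n$$
children on sites occupied by $\Pi_n$. By (6.5),
$$\mathbb E[\Pi'_{n+1}(z)1_{\{z\text{ is $n$-bad}\}}]\le\rho_{n+1}/k_n+\mathbb E(\Pi'_{n+1}(z)-1)^+\le2\rho_{n+1}/k_n.$$
The parents of particles in $[1,L]$ lie in $[1-a_n,L]$. Summing over them gives
$$o_n\le o_{n+1}+3/k_n+a_n/L.\tag{6.6}$$

Let $\gamma=\bar d(Y_t,B)$, fix $\varepsilon>0$, and take $C$ from (2.3). Choose $p$ with $CH(\Pi_p(0))\le\varepsilon$, and let $V=(\Pi_p(y))_{1\le y\le L}$. For large $L$, (2.3) provides a copy $B^*$ of $B^L$, independent of $V$, with $\mathbb E\,d_L(Y_t^L,B^*)\le\gamma+2\varepsilon$.

Take two copies of the array, conditionally independent given $B^*$. Then
$$\mathbb E\,d_L(Y_t^L,Y_t'^L)\le2\gamma+4\varepsilon.$$
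Moreover, $V$ and $V'$ are independent, so $o_p\le\rho_p$. Since $\sum_n3/k_n=3/16$, (6.6) gives $o_0\le1/4$ for large $L$. Counting the sites occupied by $Y'_t$ and not by $Y_t$, we get
$$\mathbb E\,d_L(Y_t^L,Y_t'^L)\ge1-e^{-t}-t/4\ge2t/3.$$
As $\varepsilon$ is arbitrary, $\gamma\ge t/3$. □

6.4. *Consequences.*

THEOREM 6.4. (i) *For every $t>0$, the suspension over the conservative ergodic measure $tQ^\circ$ is K and not Bernoulli. In particular $Q^\circ=Q^\circ_K$.*

(ii) *There is a Bernoulli IDp process whose term $\mathbb P_{Q_m}$ in (1.1) is not Bernoulli.*

(iii) *Every $c\in(0,\infty)$ is the critical exponent of an IDp process which is K and has Poisson marginals.*

PROOF. (i) The suspensions are K by Propositions 6.2 and 4.5. The one over $t_0Q^\circ$ has the non-Bernoulli factor $Y_{t_0}$, so none is Bernoulli by Theorem 3.1. By ergodicity, every component of $Q^\circ$ is a multiple of $Q^\circ$.

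(ii) Take $\xi+Y_{t_0}$, for which $Q_m=t_0Q^\circ$.

(iii) Let $\mathbb P$ be the law of $Y_1$ plus an independent i.i.d. Poisson$(1/4)$ process. It is K, and $\mathbb P^{*4}$ is Bernoulli by Proposition 6.2. Since $\bar d(\mathbb P^{*t_0},Y_{t_0})\le t_0/4$, Proposition 6.3 shows that $\mathbb P^{*t_0}$ is not Bernoulli. So $t_0<t_c(\mathbb P)\le4$. Finally, $t_c(\mathbb P^{*u})=t_c(\mathbb P)/u$. □

By (ii) and (iii), the Bernoulli property of a single law $\mathbb P_Q$ is preserved neither by restricting $Q$ to an invariant set nor by rescaling it. The last assertion of Theorem 4.6 is therefore false if "all its convolution powers" is replaced by "$\mathbb P_Q$".

**7. Prescribed marginals and $\alpha$-stable processes.** Dirac masses are counted as Gaussian.

THEOREM 7.1. *An ID law $\nu$ on $\mathbb R$ is the marginal of a stationary ID process which is K and not Bernoulli if and only if $\nu$ is not Gaussian. If $\nu$ is $\alpha$-stable (resp. symmetric $\alpha$-stable), with $0<\alpha<2$, the process can be chosen to be so as well.*

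PROOF. A stationary ID process with Gaussian marginal has zero Lévy measure, so it is Gaussian. If it is K, its spectral measure is absolutely continuous. It is then a moving average of i.i.d. variables, hence Bernoulli.

Now let $\nu$ have Lévy measure $\rho\ne0$, and let $Q^\rho$ be the image of $Q^\circ\otimes\rho$ under $(x,v)\mapsto vx$. Adding to $\mathbb P_{Q^\rho}$ a suitable independent i.i.d. Gaussian process gives an ID law $\mathbb P$ with marginal $\nu$.

The measure $\rho$ is an image of Lebesgue measure on an interval. So $\mathbb P_{Q^\rho}$ is a factor of a countable product of suspensions over $Q^\circ\otimes\mathrm{Leb}_{[0,1]}$. By Proposition 6.2 and Lemmas 4.4 and 4.3, $\mathbb P^{*t}$ is K for all $t\le1$.

Choose $a>0$ with $\rho\{|v|=a\}=0$ and $\lambda=\rho\{|v|>a\}>0$. Represent $Z\sim\mathbb P^{*t}$ using a Poisson measure of intensity $tQ^\circ\otimes\rho$. Let $Y(n)$ count its points with $|v|>a$ and $x_n=1$. Then $Y$ is a copy of $Y_{\lambda t}$.

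Write $Z_0=J+R$, where $J$ is the sum of the $Y(0)$ large jumps. The remainder $R$ is independent of these jumps. As $t\to0$, it tends to $0$ in probability, and $\Pr(|R|>a)=o(t)$ by [18, Corollary 8.9], because its Lévy measure does not charge $\{|v|\ge a\}$. Separating the cases $Y(0)=0$, $Y(0)=1$ and $Y(0)\ge2$, we obtain
$$\Pr\big(1_{\{|Z_0|>a\}}\ne Y(0)\big)=o(t).$$
This probability does not depend on the sets $A_{n,s}$. Fix $t=1/\ell$, with $\ell$ an integer, such that it is less than $\lambda t/3$ and $\lambda t\le t_0$. By Proposition 6.3, the factor $(1_{\{|Z_n|>a\}})_n$ is not Bernoulli. So $Z$ is K and not Bernoulli.

Now choose all elements of the sets $A_{n,s}$ to be at least $\ell$. The nonzero coordinates of $Q^\circ$-almost every sequence are then at least $\ell$ apart, so $Z_0,\dots,Z_{\ell-1}$ are independent. The ID process
$$X_n=Z_n+\dots+Z_{n+\ell-1}$$
therefore has marginal $\nu$.

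Since $X_{n+1}-X_n=Z_{n+\ell}-Z_n$, every difference $Z_0-Z_{j\ell}$ is a function of $X$. As $Z$ is mixing, the ergodic theorem gives
$$\frac1k\sum_{j=1}^ke^{i\theta(Z_0-Z_{j\ell})}\longrightarrow e^{i\theta Z_0}\,\mathbb E[e^{-i\theta Z_0}],$$
and the last expectation is nonzero. Hence $Z_0$ is a function of $X$, and the two systems are isomorphic. If $\nu$ is $\alpha$-stable or symmetric, so are $Z$ and $X$. □

For stable processes, Theorem 4.6 does decide the Bernoulli property. Let $S_b$ denote multiplication by $b$ on $\mathbb R^{\mathbb Z}$. Recall that $\mathbb P_Q$ is $\alpha$-semi-stable of span $b\neq1$ if $Q=b^{-\alpha}Q\circ S_b^{-1}$, and $\alpha$-stable if this holds for all $b>0$.

COROLLARY 7.2. *Let $\mathbb P_Q$ be $\alpha$-stable (resp. $\alpha$-semi-stable of span $b$). Then so are its five terms in Theorem 4.6, and the following are equivalent:*

(i) *$\mathbb P_Q$ is Bernoulli;*

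(ii) *$\mathcal P_Q$ is Bernoulli;*

(iii) *$Q=Q_{tB}$;*

(iv) *$\mathbb P_Q$ is a $\bar d$-limit of $\alpha$-stable (resp. $\alpha$-semi-stable) laws with dissipative Lévy measure.*

*For each $\alpha\in(0,2)$, there is a symmetric $\alpha$-stable K process with $t_c=\infty$.*

PROOF. The map $R\mapsto b^{-\alpha}R\circ S_b^{-1}$ and its inverse preserve sums, components and the classes $\mathcal K$ and $\mathcal B$. The first assertion thus follows from [14, Proposition 8.3] and the uniqueness in Theorem 4.6.

The law $\mathbb P_{b^\alpha tQ}$ is an invertible affine image of $\mathbb P_{tQ}$, so $t_c\in\{0,\infty\}$. Proposition 4.5 and Theorem 4.6 then give the equivalence of (i), (ii) and (iii). The truncations $Q_\ell$ satisfy the same scaling relation as $Q$, so Theorem 5.1 gives the equivalence with (iv). The last assertion follows from Theorem 7.1. □

**8. Conclusion.** The K property of an IDp process and the Bernoulli property of its suspension are both read off the canonical factorization. The Bernoulli property of the process itself has a phase transition in the convolution exponent, and it is characterized by approximation with moving averages. Our descriptions of the class $\mathcal B$ go through the suspension or through the $\bar d$-distance. We have not obtained one stated only in terms of the infinite measure preserving system $(\mathbb R^{\mathbb Z},Q,T)$.
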